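# The functional Rogers–Shephard inequality for arbitrary covers: sharp constants and optimal stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the functional Rogers–Shephard inequality of Alonso-Gutiérrez, Artstein-Avidan, González Merino, Jiménez and Villa from two complementary subspaces to arbitrary weighted covers, with the sharp constant and a remainder term. This proves a conjecture of Alías, González Merino and Marín Gimeno. For the inequality for sections we determine the extremizers and prove stability with the optimal exponent. In particular, we obtain stability for Meyer's dual Loomis–Whitney inequality and for the dual Bollobás–Thomason inequality. Our results hold for $(-1/\beta)$-concave functions, in a range of $\beta$ that is optimal up to an additive constant.

## 1. Introduction

### 1.1. Known results

We write $|K|$ for volume in the appropriate dimension. The main theorem of [1] states that an integrable log-concave function $f$ on $\mathbb R^n$ and an $i$-dimensional subspace $H$ satisfy
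$$\int_H P_Hf\,\int_{H^\perp}f\le\binom ni\|f\|_\infty\int_{\mathbb R^n}f,\qquad P_Hf(x)=\sup_{y\in H^\perp}f(x+y).\tag{1}$$

A *geometric datum* consists of subspaces $E_1,\dots,E_m$ of dimensions $1\le d_j\le n-1$ and weights $c_j>0$ such that the orthogonal projections satisfy $\sum c_jP_{E_j}=\mathrm{Id}$. In particular $\sum c_jd_j=n$. Throughout,
$$c=\sum_j c_j,\qquad d=\max_j d_j .$$
The datum is a *cover* if $E_j=\mathbb R^{\sigma_j}:=\operatorname{span}\{e_i:i\in\sigma_j\}$ for sets $\sigma_j\subset[n]$. The condition then reads $\sum_{j:\,i\in\sigma_j}c_j=1$ for every $i$. An *$s$-cover* has all weights equal to $1/s$. It is *1-reducible* if it splits into $s$ partitions of $[n]$.

The natural version of (1) for several subspaces is
$$\prod_{j=1}^m\Big(d_j!\int_{E_j}f\Big)^{c_j}\le n!\,\|f\|_\infty^{\,c-1}\int_{\mathbb R^n}f.\tag{2}$$
For marginals of convex bodies, (2) is a local reverse Loomis–Whitney inequality. The best previous results are the following.

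* For indicators of convex bodies with the origin in the interior, (2) is due to Liakopoulos [15], extending Meyer [17]. Equality was characterized in [9] and [8]. The authors of [8] describe this as a first step towards a possible stability version.
* For marginals of convex bodies and arbitrary covers, Alonso-Gutiérrez, Bernués, Brazitikos and Carbery [2], following [11], proved the non-sharp version of (2) with $d_j^{d_j}$ and $n^n$ in place of $d_j!$ and $n!$.
* Alías, González Merino and Marín Gimeno [3] proved (2), with its equality cases, for log-concave $f$ and 1-reducible covers. They conjectured that the resulting local inequality holds for all $s$-covers [3, Conjecture 1.4]. Already the cover $\{1,2\},\{1,3\},\{2,3\}$ is not 1-reducible.

### 1.2. New results

For $\beta>0$, let $\mathcal C_\beta$ be the class of bounded $f:\mathbb R^n\to[0,\infty)$ with $0<\int f<\infty$ such that $f^{-1/\beta}:\mathbb R^n\to(0,\infty]$ is convex. These classes decrease as $\beta$ grows, and each contains every log-concave function with finite positive integral. Put
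$$\alpha(f)=\frac{\int\min\{f,\|f\|_\infty-f\}}{\int f}.$$
This is the relative $L^1$ distance from $f$ to the functions of the form $\|f\|_\infty\mathbf 1_A$.

To include projections, define $N_\sigma(f)$ by eliminating the variables $x_1,\dots,x_n$ in this order: integrate in $x_i$ if $i\in\sigma$, and take the supremum in $x_i$ otherwise. Clearly $N_\sigma(f)\ge\sup_x\int_{x+\mathbb R^\sigma}f$.

**Theorem 1.** *For every geometric datum and every $f\in\mathcal C_{d+1}$,*
$$\prod_{j=1}^m\Big(d_j!\int_{E_j}f\Big)^{c_j}\le\Big(1-\frac{n-d}{16n}\,\alpha(f)^2\Big)\,n!\,\|f\|_\infty^{\,c-1}\int_{\mathbb R^n}f.\tag{3}$$
*For a cover, (3) remains true with each $\int_{E_j}f$ replaced by $N_{\sigma_j}(f)$.*

The cover $\{1,\dots,n-i\},\{n-i+1,\dots,n\}$ already strengthens (1):
$$\int_HP_Hf\ \sup_x\int_{x+H^\perp}f\le\Big(1-\frac{\min\{i,n-i\}}{16n}\,\alpha(f)^2\Big)\binom ni\|f\|_\infty\int f .$$

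Fix a cover. Its *atoms* $B_1,\dots,B_\ell$ are the classes of indices that belong to exactly the same sets $\sigma_j$. Note that $\ell\ge2$. A *free sum* is a body $L=\operatorname{conv}(L_1\cup\dots\cup L_\ell)$, where $L_a\subset\mathbb R^{B_a}$ is a convex body containing $0$, possibly on its boundary. Put
$$\kappa=\min_{a\ne b}\ \sum_{j:\ B_a\subset\sigma_j,\ B_b\not\subset\sigma_j}c_j .$$
Each atom has total weight 1, so this sum is symmetric in $a$ and $b$. Since some $\sigma_j$ separates $B_a$ from $B_b$, we have $\min_jc_j\le\kappa\le1$.

**Theorem 2.** *Fix a cover. Let $f\in\mathcal C_{d+1}$, and suppose that the right side of (2) equals $e^\varepsilon$ times the left side. Then there is a free sum $L$ with*
$$\big\|f-\|f\|_\infty\mathbf 1_L\big\|_1\le43\,\ell\sqrt{\frac{n\varepsilon}{\kappa}}\ \|f\|_1.\tag{4}$$
*An upper semicontinuous $f\in\mathcal C_{d+1}$ gives equality in (2) if and only if it is a multiple of the indicator of a free sum. For every cover, the exponent $1/2$ of $\varepsilon$ is optimal, even among log-concave functions.*

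For $f=\mathbf 1_K$, (4) is a stability estimate for the inequalities of Meyer and Liakopoulos for coordinate sections, with a constant polynomial in the dimension. We know of no earlier such estimate. We do not claim that the exponent is optimal among indicators.

**Corollary 3** (Conjecture 1.4 of [3]). *Let $K\subset\mathbb R^n$ be a convex body, and let $\sigma_1,\dots,\sigma_m\subset\sigma\subset[n]$ cover each element of $\sigma$ exactly $s$ times. Then*
$$|K|^{m-s}\max_x\big|K\cap(x+(\mathbb R^\sigma)^\perp)\big|^s\ge\frac{\prod_j(|\sigma|-|\sigma_j|)!}{(|\sigma|!)^{m-s}}\prod_{j=1}^m\big|K\cap(\mathbb R^{\sigma_j})^\perp\big|.$$

The arguments of [1] and [3] work one level set at a time. The next result shows that convexity of the level sets is not enough for general covers. It also shows that the index $d+1$ in Theorem 1 cannot be lowered to $d-14$.

**Theorem 4.** *For every odd $n\ge17$ there are a 2-cover with $d=n-1$ and a compactly supported $f\in\mathcal C_{d-14}$ for which (2) fails.*

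### 1.3. Methods

We pass from functions to bodies using Ball's bodies [4], in Bobkov's extension [6]. This is an established way to transfer inequalities for sections; see for example [18].

For stability we use entropy. Ellis, Friedgut, Kindler and Yehudayoff [12] used entropy to prove stability for projection inequalities. Hao and Jog [14] combined subadditivity of entropy with log-concavity to bound volume in terms of sections. We apply these ideas to the density proportional to $e^{-\|x\|_K}$, for which they lose nothing. We then show that a nearly independent marginal of this density is close to a density of the same form.

## 2. From functions to bodies

For a convex body $K\ni0$, let $\|\cdot\|_K\in[0,\infty]$ be its gauge and $\rho_K=1/\|\cdot\|_K$ its radial function. For a $k$-dimensional subspace $E$,
$$\int_Ee^{-\|x\|_K}\,dx=k!\,|K\cap E|.\tag{5}$$

Every $f\in\mathcal C_\beta$ satisfies
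$$f(x)\le C_f(1+|x|)^{-\beta}.\tag{6}$$
Indeed, let $V=f^{-1/\beta}$. For large $t$, the convex set $\{V\le t\}$ has finite positive volume, so it is bounded. By convexity $V$ grows at least linearly, and $\inf V>0$.

We use the Borell–Brascamp–Lieb theorem [10] in the following form.

**(BBL)** If $W:\mathbb R^k\times\mathbb R\to(0,\infty]$ is convex and $\beta>1$, then $x\mapsto\big(\int W(x,s)^{-\beta}ds\big)^{-1/(\beta-1)}$ is convex on every segment on which the integral is finite.

**Lemma 5** (Ball, Bobkov). *Let $p\ge1$, $f\in\mathcal C_{p+1}$, and*
$$\rho_p(x)=\Big(p\int_0^\infty f(rx)r^{p-1}dr\Big)^{1/p}\qquad(x\neq0).$$
*There is a convex body $K_p(f)\ni0$ whose radial function is at least $\rho_p$ in every direction and equals $\rho_p$ in almost every direction.*

*Proof.* We include the known argument because we allow $f(0)=0$. Write $f=V^{-(p+1)}$. The substitution $r=1/s$ gives
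$$\rho_p(x)^p=p\int_0^\infty\big(sV(x/s)\big)^{-(p+1)}ds .$$
The function $sV(x/s)$ is jointly convex for $s>0$. Put $u=1/\rho_p$ and $u(0)=0$. Then $u$ is positively homogeneous, and by (BBL) it is convex on segments avoiding $0$. Since $u\ge0$, it is convex everywhere.

The set $\{u\le1\}$ is bounded by (6), and has positive volume because $\int f>0$. Let $K_p(f)$ be its closure. Taking the closure adds only a null set. ∎

**Lemma 6.** *Let $1\le d<n$, let $f\in\mathcal C_{d+1}$ with $\|f\|_\infty=1$, and let $K=K_d(f)$. Then $|K\cap E|\ge\int_Ef$ for every subspace $E$ with $1\le\dim E\le d$, and*
$$\frac{|K|}{\int f}\le1-\frac{n-d}{16n}\Big(\frac{\|f-\mathbf 1_K\|_1}{\int f}\Big)^2.\tag{7}$$

*Proof.* Fix a unit vector $\theta$ and $k\le d$, and put $\rho=\rho_k(\theta)$. By definition, $\int_0^\infty(f(r\theta)-\mathbf 1_{[0,\rho]})r^{k-1}dr=0$. Hence for $p\ge k$,
$$\int_0^\infty\big(f(r\theta)-\mathbf 1_{[0,\rho]}\big)r^{p-1}dr=\int_0^\infty\big(f(r\theta)-\mathbf 1_{[0,\rho]}\big)\big(r^{p-k}-\rho^{p-k}\big)r^{k-1}dr.\tag{8}$$
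The last integrand is nonnegative. Taking $p=d$ gives $\rho_k\le\rho_d\le\rho_K$. So, for $k=\dim E$,
$$\int_Ef=\frac1k\int_{S^{n-1}\cap E}\rho_k^k\le|K\cap E|.$$

Now take $k=d$ and $p=n$ in (8), and integrate over $\theta$:
$$D:=\int f-|K|=\int(f-\mathbf 1_K)\big(1-\|x\|_K^{-(n-d)}\big)dx .$$
The integrand is again nonnegative. Put $\gamma=(n-d)/n$ and $q=\int_{K^c}f$. We have $1-s^\gamma\ge\gamma(1-s)$ on $[0,1]$, and the shell $\{1<\|x\|_K^n\le1+t/|K|\}$ has volume $t$. Since $0\le f\le1$, the first integral below is smallest when the mass $q$ fills the innermost shell. Thus
$$D\ge\gamma\int_{K^c}f\,\big(1-\|x\|_K^{-n}\big)dx\ge\gamma\int_0^q\frac{t\,dt}{|K|+t}\ge\frac{\gamma q^2}{2(|K|+q)}\ge\frac{\gamma q^2}{4\int f}.$$
Finally, $\|f-\mathbf 1_K\|_1=2q-D\le2q$, which gives (7). ∎

**Proof of Theorem 1.** Assume $\|f\|_\infty=1$ and let $K=K_d(f)$. Barthe's inequality [5] states that, for a geometric datum and nonnegative integrable $G$ and $g_j$,
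$$G\Big(\sum c_jx_j\Big)\ge\prod g_j(x_j)^{c_j}\ \text{ for all }x_j\in E_j\quad\Longrightarrow\quad\int G\ge\prod\Big(\int_{E_j}g_j\Big)^{c_j}.$$
As in [15], take $G=e^{-\|\cdot\|_K}$ and $g_j=G|_{E_j}$. By (5),
$$\prod_j\big(d_j!\,|K\cap E_j|\big)^{c_j}\le n!\,|K|.\tag{9}$$
Now (3) follows from Lemma 6 and the bound $\|f-\mathbf 1_K\|_1\ge\alpha(f)\int f$.

For the second statement we use Steiner symmetrization, as in [1]. With $x'=x-x_ie_i$, let
$$S_if(x)=\sup_{t\in\mathbb R}\min\big\{f(x'+(t+x_i)e_i),\,f(x'+(t-x_i)e_i)\big\}.$$
The function $(S_if)^{-1/(d+1)}$ is a partial infimum of a jointly convex function, so it is convex. On each line parallel to $e_i$, the intervals $\{S_if>\lambda\}$ and $\{f>\lambda\}$ have equal length. Moreover, $S_if(x')$ is the supremum of $f$ on that line.

Put $f_0=f$ and $f_i=S_if_{i-1}$. Then $f_n\in\mathcal C_{d+1}$ has the same integral, supremum and value of $\alpha$ as $f$. We apply (3) to $f_n$, so it remains to prove that $N_\sigma(f)\le\int_{\mathbb R^\sigma}f_n$ when $|\sigma|\le d$.

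Let $F_i(x_{i+1},\dots,x_n)$ be the result of the first $i$ eliminations defining $N_\sigma(f)$. These functions are finite by (6). By (BBL) they have convex superlevel sets, so they are measurable. Let
$$G_i(x_{i+1},\dots,x_n)=\int_{\mathbb R^{\sigma\cap[i]}}f_i(y,x_{i+1},\dots,x_n)\,dy,$$
where the coordinates of $y\in\mathbb R^i$ outside $\sigma$ are zero. We have $F_0=G_0$. Suppose $F_{i-1}\le G_{i-1}$.

* If $i\in\sigma$, then $F_i\le\int G_{i-1}\,dx_i=G_i$ by Fubini's theorem.
* If $i\notin\sigma$, then $F_i\le\sup_{x_i}G_{i-1}\le\int\sup_{x_i}f_{i-1}\,dy=G_i$.

By induction $F_n\le G_n$, as required. ∎

**Proof of Corollary 3.** A set $\sigma_j=\varnothing$ contributes a factor $|K|$ to both sides. A set $\sigma_j=\sigma$ contributes the maximal section on the left and a parallel section on the right. We may therefore discard all such sets, and assume that some sets remain.

The complements $\sigma\setminus\sigma_j$ then form a cover of $\sigma$ with weights $1/(m-s)$, for which $c-1=s/(m-s)$. The function $f(x)=|K\cap(x+(\mathbb R^\sigma)^\perp)|$ on $\mathbb R^\sigma$ is log-concave by Brunn's theorem. It has integral $|K|$, and its integral over $\mathbb R^{\sigma\setminus\sigma_j}$ is $|K\cap(\mathbb R^{\sigma_j})^\perp|$. Apply Theorem 1 to $f$ and raise the result to the power $m-s$. ∎

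## 3. Stability

For a random vector $Y$ with density $g$, write $h(Y)=-\int g\log g$. Mutual information is denoted by $I$ and relative entropy by $D(\cdot\|\cdot)$. All densities below are log-concave, by Prékopa's theorem on marginals, so all entropies are finite. We use the chain rule and the standard inequalities
$$\|p-\tilde p\|_1^2\le2D(p\|\tilde p),\qquad\int\big(\sqrt p-\sqrt{\tilde p}\big)^2\le D(p\|\tilde p).\tag{10}$$
For a log-concave density $g$ on $\mathbb R^k$ we also use
$$h(Y)\le k-\log\sup g,\qquad\operatorname{Var}\big(\log g(Y)\big)\le k.\tag{11}$$
For the first bound see [7]. The second is due to Nguyen and Wang; see [13].

For a convex body $K\ni0$ in $\mathbb R^n$, put
$$Z=n!\,|K|,\qquad p_K=Z^{-1}e^{-\|\cdot\|_K}.$$
A random vector $X$ with density $p_K$ has $h(X)=n+\log Z$.

### 3.1. The deficit controls dependence

**Lemma 7.** *Fix a cover, and suppose that*
$$\varepsilon_K:=\log Z-\sum_jc_j\log\big(d_j!\,|K\cap E_j|\big)<\infty.$$
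*If $X$ has density $p_K$, then $I(X_B;X_{B^c})\le\varepsilon_K/\kappa$ for every atom $B$.*

*Proof.* By (5), the density of $X_{\sigma_j^c}$ takes the value $d_j!\,|K\cap E_j|/Z$ at the origin. So (11) gives
$$h(X_{\sigma_j}\mid X_{\sigma_j^c})=h(X)-h(X_{\sigma_j^c})\ge d_j+\log\big(d_j!\,|K\cap E_j|\big).$$
Summing with the weights $c_j$,
$$\sum_jc_j\,h(X_{\sigma_j}\mid X_{\sigma_j^c})\ge h(X)-\varepsilon_K.\tag{12}$$

We now follow the chain-rule proof of the conditional Shearer inequality [16], keeping a remainder. Order the atoms so that $B=B_\ell$. Write $Y_a=X_{B_a}$ and $Y_{<a}=(Y_1,\dots,Y_{a-1})$. Then
$$h(X_{\sigma_j}\mid X_{\sigma_j^c})=\sum_{a:\,B_a\subset\sigma_j}h(Y_a\mid Y_{<a},X_{\sigma_j^c}).$$
Each summand is at most $h(Y_a\mid Y_{<a})$. If $B_\ell\not\subset\sigma_j$, the conditioning includes $Y_\ell$, so the summand is at most $h(Y_a\mid Y_{<a})-I(Y_a;Y_\ell\mid Y_{<a})$. The left side of (12) is therefore at most
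$$h(X)-\kappa\sum_{a<\ell}I(Y_a;Y_\ell\mid Y_{<a})=h(X)-\kappa\,I(Y_{<\ell};Y_\ell).$$
Comparing with (12) proves the lemma. ∎

### 3.2. An inequality on a ray

The quantity $r\psi'-\psi$ vanishes identically exactly when $\psi$ is linear. We need a quantitative form of this fact.

**Lemma 8.** *Let $q\ge1$ and $d\mu=r^{q-1}dr$ on $(0,\infty)$. Let $\psi:(0,\infty)\to\mathbb R$ be convex and $C^1$, with $\psi(r)\to\infty$ as $r\to\infty$. Choose $a>0$ with $\int e^{-ar}d\mu=\int e^{-\psi}d\mu$. Then*
$$\int|e^{-\psi}-e^{-ar}|\,d\mu\le8R,\qquad\text{where }R=\int|r\psi'-\psi|\,e^{-\psi}d\mu.$$

*Proof.* It suffices to find $b\in(0,\infty]$ with $\int|e^{-\psi}-e^{-br}|\,d\mu\le4R$. Indeed, $e^{-ar}-e^{-br}$ has constant sign, so its $L^1(\mu)$ norm equals $|\int(e^{-\psi}-e^{-br})d\mu|\le4R$.

The function $\psi$ is bounded below and grows at least linearly. Hence
$$\int_0^t(q-r\psi')e^{-\psi}d\mu=t^qe^{-\psi(t)},\tag{13}$$
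and the right side tends to $0$ as $t\to\infty$.

If $\psi\ge q+1$ everywhere, then (13) gives
$$R\ge\int(\psi-r\psi')e^{-\psi}d\mu=\int(\psi-q)e^{-\psi}d\mu\ge\int e^{-\psi}d\mu,$$
so $b=\infty$ works.

Otherwise $\{\psi<q+1\}=(r_1,r_0)$ with $0\le r_1<r_0<\infty$. Put $\varphi(r)=\psi(r)/r$ for $r>r_1$. If $r_1>0$, put $\varphi=(q+1)/r_1$ on $(0,r_1]$. Let $b=\varphi(r_0)>0$. We compare $e^{-\psi}$ with $e^{-r\varphi(r)}$, and then the latter with $e^{-br}$.

The first two functions differ only on $(0,r_1)$, where $\psi\ge q+1\ge r\varphi$. If $r_1>0$, we use $s\le e^{s-1}$, the bound $(e^2-1)/2<4$, and (13) to get
$$\begin{aligned}\int_0^{r_1}|e^{-\psi}-e^{-r\varphi}|\,d\mu&\le r_1^qe^{-(q+1)}\int_0^1s^{q-1}e^{(q+1)(1-s)}ds\\&\le4r_1^qe^{-\psi(r_1)}\le4\int_0^{r_1}(\psi-r\psi')e^{-\psi}d\mu .\end{aligned}\tag{14}$$

For the second comparison,
$$|e^{-r\varphi(r)}-e^{-br}|\le\Big|\int_{r_0}^rr\,|\varphi'(t)|\,e^{-r\varphi(t)}dt\Big|.$$
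Integrate against $\mu$, exchange the integrals, and substitute $r=ts$. This gives
$$\int|e^{-r\varphi(r)}-e^{-br}|\,d\mu\le\int_{r_1}^\infty|\varphi'(t)|\,t^{q+1}e^{-\psi(t)}J(t)\,dt.\tag{15}$$
Here $J(t)$ is the integral of $s^qe^{(1-s)\psi(t)}$ over $s\in(0,1)$ if $t<r_0$, and over $s\in(1,\infty)$ if $t>r_0$. In the first case $\psi(t)\le q+1$, and in the second $\psi(t)\ge q+1$. So in both cases
$$s^qe^{(1-s)\psi(t)}\le e^{(1-s)(\psi(t)-q)}\le e^{1-s},$$
and $J\le e-1$. Since $|\varphi'(t)|t^{q+1}=|t\psi'-\psi|\,t^{q-1}$ for $t>r_1$, adding (14) and (15) gives the bound $4R$. ∎

### 3.3. Nearly independent marginals

**Lemma 9.** *Let $X=(Y,W)\in\mathbb R^q\times\mathbb R^k$ have density $p_K$, where $q,k\ge1$ and $q+k=n$. Let $g$ be the density of $Y$, and let $I=I(Y;W)$. There is a convex body $M\ni0$ in $\mathbb R^q$ with*
$$\|g-p_M\|_1\le40\sqrt{nI}.$$

*Proof.* We may assume $I\le1$, since the distance is always at most 2. Write $u=\|\cdot\|_K$, $p=p_K$ and $g=e^{-v}$. Let $g_W$ be the density of $W$, and let $\pi=g\otimes g_W$.

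By homogeneity,
$$g(\lambda y)=Z^{-1}\lambda^k\int_{\mathbb R^k} e^{-\lambda u(y,z)}dz\qquad(\lambda>0).$$
Thus on each open ray from $0$, the function $g$ is either identically zero or positive and smooth. Where it is positive, differentiation gives
$$\dot v(y):=\frac{d}{d\lambda}\Big|_{\lambda=1}v(\lambda y)=\mathbb E[u(X)\mid Y=y]-k .$$
Define
$$\iota=\log(p/\pi),\qquad\xi=-\log g_W-h(W),\qquad w=h(W)-\log Z-k .$$
Almost surely, $u(X)=v(Y)+\xi(W)-\iota(X)+w+k$. Taking conditional expectations,
$$\dot v(Y)-v(Y)-w=\mathbb E[\xi(W)\mid Y]-\mathbb E[\iota(X)\mid Y].\tag{16}$$

We bound the two terms on the right. We have $\mathbb E\iota=I$. By $\log t\le t-1$, the negative part of $\iota$ has expectation at most $\int(\pi-p)_+=\frac12\|p-\pi\|_1$. So (10) gives
$$\mathbb E|\iota|\le I+\sqrt{2I}.$$
Under both $p$ and $\pi$, the variable $\xi$ has mean zero and, by (11), second moment at most $k$. The Cauchy–Schwarz inequality and (10) give
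$$\mathbb E\big|\mathbb E[\xi\mid Y]\big|\le\int|\xi|\,|p-\pi|=\int|\xi|\,(\sqrt p+\sqrt\pi)\,|\sqrt p-\sqrt\pi|\le2\sqrt{kI}.$$
Hence (16) yields
$$\int|\dot v-v-w|\,g\le5\sqrt{nI}.\tag{17}$$

Let $M=(e^wq!)^{-1/q}K_q(g)$, which is a convex body by Lemma 5. For almost every direction $\theta$,
$$\int_0^\infty e^{w-r\|\theta\|_M}r^{q-1}dr=\int_0^\infty g(r\theta)r^{q-1}dr .$$
In particular $e^{w-\|\cdot\|_M}$ has integral 1, so it equals $p_M$. On almost every ray where $g$ vanishes, so does $p_M$.

On almost every other ray, apply Lemma 8 with $\psi(r)=v(r\theta)+w$ and $a=\|\theta\|_M$. Here $r\psi'-\psi=\dot v-v-w$. Multiplying by $e^w$, integrating over $\theta$ and using (17) proves the lemma. ∎

### 3.4. Proof of Theorem 2

**The estimate.** Assume $\|f\|_\infty=1$ and let $K=K_d(f)$. By the first part of Lemma 6,
$$\varepsilon\ge\log\frac{\int f}{|K|}+\varepsilon_K .$$
Both terms are nonnegative, by (7) and (9). Thus $\varepsilon_K\le\varepsilon$ and $|K|/\int f\ge e^{-\varepsilon}\ge1-\varepsilon$. Now (7) gives
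$$\|f-\mathbf 1_K\|_1\le4\sqrt{n\varepsilon}\int f.\tag{18}$$

Let $X$ have density $p_K$, let $g_a$ be the density of $Y_a=X_{B_a}$, and put $\eta=\varepsilon/\kappa$. By Lemma 7,
$$D\Big(p_K\,\Big\|\,\bigotimes_ag_a\Big)=\sum_aI(Y_a;Y_{<a})\le\ell\eta .$$
By Lemmas 7 and 9, there are convex bodies $M_a\ni0$ in $\mathbb R^{B_a}$ with $\|g_a-p_{M_a}\|_1\le40\sqrt{n\eta}$. Their free sum $M$ has gauge $\sum_a\|x_{B_a}\|_{M_a}$, so $p_M=\bigotimes_ap_{M_a}$. By (10) and the triangle inequality,
$$\|p_K-p_M\|_1\le\sqrt{2\ell\eta}+40\ell\sqrt{n\eta}\le41\ell\sqrt{n\eta}.$$

Let $L$ be the dilate of $M$ with $|L|=|K|$. Under $x\mapsto x/|x|$, the densities $p_K$ and $p_M$ are carried to the densities $\rho_K^n/(n|K|)$ and $\rho_L^n/(n|K|)$ on the sphere. Taking images does not increase $L^1$ distance, so
$$\frac{|K\triangle L|}{|K|}=\int_{S^{n-1}}\frac{|\rho_K^n-\rho_L^n|}{n|K|}\le41\ell\sqrt{n\eta}.$$
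Since $|K|\le\int f$, $\ell\ge2$ and $\kappa\le1$, this and (18) prove (4).

**Equality.** If $\varepsilon=0$, then $f=\mathbf 1_L$ almost everywhere. Convexity of $f^{-1/(d+1)}$ forces $f=1$ in the interior of $L$ and $f=0$ outside $L$. If $f$ is upper semicontinuous, it follows that $f=\mathbf 1_L$.

Conversely, let $L$ be a free sum and $\sigma$ a union of atoms. By (5),
$$|\sigma|!\,|L\cap\mathbb R^\sigma|=\prod_{a:\,B_a\subset\sigma}|B_a|!\,|L_a|.$$
Each atom has total weight 1, so $\mathbf 1_L$ gives equality in (2).

**Optimality of the exponent.** Consider the log-concave functions
$$f_t(x)=\exp\Big(-\frac1t\Big(\sum_i|x_i|-1\Big)_+\Big),\qquad t\downarrow0.$$
For $|\sigma|=k$,
$$k!\int_{\mathbb R^\sigma}f_t=2^k\int_0^\infty(1+ts)^ke^{-s}ds=2^k\big(1+kt+O(t^2)\big).$$
Since $\sum c_jd_j=n$, the first-order terms cancel and $\varepsilon=O(t^2)$. On the other hand, the set $\{1/3\le f_t\le2/3\}$ has volume of order $t$. So the $L^1$ distance from $f_t$ to every indicator is at least a constant times $t$. Thus (4) cannot hold with a larger power of $\varepsilon$, whatever the constant. ∎

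## 4. Proof of Theorem 4

Write $n=k+1$ with $k=2b\ge16$, and put $\beta=k-14>0$. Take the cover
$$\{1,\dots,k\},\qquad\{1,\dots,b,n\},\qquad\{b+1,\dots,k,n\},$$
with all weights $1/2$. Then $d=k$.

For $(x,t)\in\mathbb R^k\times\mathbb R$, put $r=x_1+\dots+x_k$. Given $R,\delta>0$, define
$$f(x,t)=\Big(1+\frac{(r-1)_+}{\delta}\Big)^{-\beta}$$
on the convex set
$$\{(x,t):\ x\in[0,\infty)^k,\ \ 0\le t\le1,\ \ r\le1+R(1-t)\},$$
and $f=0$ elsewhere. Then $f\in\mathcal C_\beta$ and $\|f\|_\infty=1$.

For $t\in[0,1]$, let $\Phi_p(t)$ be $p!$ times the integral of $f(\cdot,t)$ over a $p$-dimensional coordinate subspace of $\mathbb R^k$. Then
$$\Phi_p(t)=1+p\int_0^{R(1-t)}(1+s)^{p-1}\Big(\frac{\delta}{\delta+s}\Big)^\beta ds .$$

Let $R\to\infty$ and $\delta\to0$ with $k\delta^\beta R^{14}/14=13$. The contribution of any fixed bounded range of $s$ tends to zero. As $s\to\infty$, the integrand is $(1+O(1/s))\,\delta^\beta s^{p-k+13}$, uniformly in $\delta\le1$. Therefore, uniformly in $t$,
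$$\Phi_k(t)\to1+13(1-t)^{14},\qquad\Phi_b(t)\to1 .$$

The right side of (2) is
$$n\int_0^1\Phi_k(t)\,dt\ \longrightarrow\ \frac{28}{15}\,n .$$
The left side is
$$\Phi_k(0)^{1/2}\,(b+1)\int_0^1\Phi_b(t)\,dt\ \longrightarrow\ \frac{\sqrt{14}}2\,(n+1).$$
Since $\sqrt{14}/2>28/15$, inequality (2) fails for large $R$. ∎
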